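\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\CPM}{CPM}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Nat}{\omega_0}
\newcommand{\Baire}{{}^{\omega_0}\omega_0}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\DX}{\mathcal{D}_X}
\newcommand{\comp}[1]{\mathfrak{C}(#1)}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Borel moduli spaces of metrics: a short proof]
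{A Short Proof That Borel Moduli Spaces of Metrics Are Completely Metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a metrizable space. Ishiki proved that three conditions are
equivalent: the compatible metrics on $X$ form a Borel set of continuous
pseudometrics for the uniform topology, they form a completely metrizable
space, and $X$ is $\sigma$-compact. We give a short, self-contained proof of
this theorem and of its version for components. A single family of
pseudometrics, indexed by the continuous functions on the Hilbert cube, serves
for all spaces that are not $\sigma$-compact, separable or not. The proof needs
no extension of metrics, no form of Hurewicz's theorem, and no previously known
non-Borel set.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a metrizable space. Let $\CPM(X)$ be the set of continuous
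pseudometrics on $X$, and let $\Met(X)$ be the subset of compatible metrics,
that is, metrics inducing the topology of $X$. Both sets carry the topology of
the extended distance
\[
 \DX(d,e)=\sup_{x,y\in X}\abs{d(x,y)-e(x,y)}\in[0,\infty].
\]

Koshino showed that the bounded compatible metrics on a $\sigma$-compact
metrizable space form a completely metrizable space
\cite[Proposition~3]{koshino-topologies}, and later obtained the converse for
separable spaces \cite{koshino-borel}. Building on Uda's treatment of the
discrete space of cardinality $\aleph_1$ \cite{uda}, Ishiki and Uda showed that
$\Met(X)$ is never Borel when $X$ is nonseparable \cite{ishiki-uda}. Ishiki then
established the following characterization.

\begin{theorem}[{Ishiki, \cite[Theorem~1.1]{ishiki-borel}}]\label{thm:main}
For every metrizable space $X$, the three statements below are equivalent.
\begin{enumerate}[label=\textup{(M\arabic*)},ref=\textup{(M\arabic*)}]
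\item\label{m:borel} The set $\Met(X)$ is a Borel subset of $\CPM(X)$.
\item\label{m:sigma} The space $X$ is $\sigma$-compact.
\item\label{m:complete} The space $\Met(X)$ is completely metrizable.
\end{enumerate}
\end{theorem}

The substantial implication is \ref{m:borel} $\Rightarrow$ \ref{m:sigma}. Its
proof in \cite{ishiki-borel} rests on three families of metrics. The family of
\cite{ishiki-uda} excludes nonseparable spaces. A family due to Koshino excludes
separable spaces that are non-Borel in a compactification. A family indexed by
trees excludes the remaining spaces, by means of Hurewicz's theorem and the
non-Borelness of the set of well-founded trees. Each family is defined on a
closed subspace and is moved to $X$ by the isometric extensor of
\cite{ishiki-extensor}.

In this note we prove Theorem~\ref{thm:main} with one family, defined on all of
$X$ by one formula. None of the results just mentioned is used. Apart from
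elementary general topology, the only inputs are the two textbook theorems in
Section~\ref{sec:preliminaries}.

The same family handles components. For $d\in\Met(X)$, let
\[
 \comp{d}=\{e\in\Met(X)\mid\DX(d,e)<\infty\}.
\]

\begin{theorem}[{Ishiki, \cite[Theorem~1.2]{ishiki-borel}}]\label{thm:components}
For every metrizable space $X$ and every $d\in\Met(X)$, the connected component
and the path component of $d$ in $\Met(X)$ both equal $\comp{d}$, and the three
statements below are equivalent.
\begin{enumerate}[label=\textup{(C\arabic*)},ref=\textup{(C\arabic*)}]
\item\label{c:borel} The set $\comp{d}$ is a Borel subset of $\CPM(X)$.
\item\label{c:sigma} The space $X$ is $\sigma$-compact.
\item\label{c:complete} The space $\comp{d}$ is completely metrizable.
\end{enumerate}
\end{theorem}

The further results of \cite{ishiki-borel}, on complete metrics and on
ultrametrics, are not treated here.

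Here is the plan for \ref{m:borel} $\Rightarrow$ \ref{m:sigma}. Suppose that $X$
is not $\sigma$-compact. Then some continuous image $S$ of $X$ in the Hilbert
cube $Q$ is not $\sigma$-compact. We embed $X$ in the unit sphere of a Banach
space and rescale the embedding by a factor built from a continuous function $u$
on $Q$. The resulting pseudometric depends continuously on $u$, and it is
compatible exactly when $u$ has no zero in $S$. If the functions with no zero in
$S$ formed a Borel set, a diagonal argument would write $S$ as a countable union
of compact sets.

Two of these ideas come from earlier work. As in Koshino's construction
\cite{koshino-borel}, compatibility is destroyed by making a fixed divergent
sequence converge. His parameter is the prospective limit point, while ours is a
function whose zeros are the prospective limit points. The diagonal argument is
the one behind the theorem of Christensen and Saint Raymond that a separable
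metrizable space is Polish if its hyperspace of compact sets is analytic
\cite{christensen,saint-raymond}. We prove the version we need in full.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} states the two textbook theorems and provides
the map into the Hilbert cube. Section~\ref{sec:family} defines the family of
pseudometrics, and Section~\ref{sec:zeros} contains the diagonal argument.
Theorems~\ref{thm:main} and~\ref{thm:components} are deduced in
Sections~\ref{sec:main} and~\ref{sec:components}.

\medskip
\noindent\textbf{Conventions and notation.}
We put $\Nat=\{0,1,2,\ldots\}$ and $Q=[0,1]^{\Nat}$, and $\mathfrak c$ is the
cardinality of the continuum. For a space $T$, let $C_b(T)$ be the Banach space
of bounded continuous real functions on $T$ with the supremum norm. We write
$C(Q)$ for the separable Banach space $C_b(Q)$. The countable set of finite
sequences in $\Nat$ is denoted by $\Seq$. For $s\in\Seq$, we write $\abs{s}$ for
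its length, $s\cat n$ for $s$ followed by $n$, and $[s]$ for the set of points
of the Baire space $\Baire$ that extend $s$.

\medskip
\noindent\textbf{Use of AI.}
The proofs and the text of this note were produced by an AI model.

\section{Preliminaries}\label{sec:preliminaries}

We state the descriptive set theory that will be used, and then show that a
failure of $\sigma$-compactness can always be seen inside $Q$.

\subsection{Background results}

\begin{theorem}[{\cite[Theorem~3.11]{kechris}}]\label{thm:gdelta}
A completely metrizable subspace of a metrizable space is $G_\delta$ in it. A
$G_\delta$ subspace of a completely metrizable space is completely metrizable.
\end{theorem}

\begin{theorem}[{\cite[Theorem~13.7]{kechris}}]\label{thm:analytic}
Every nonempty Borel subset of a Polish space is a continuous image of $\Baire$.
\end{theorem}

A uniform limit of continuous pseudometrics is a continuous pseudometric. Hence
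$\min\{1,\DX\}$ is a complete metric on $\CPM(X)$, and Theorem~\ref{thm:gdelta}
shows that a subspace of $\CPM(X)$ is completely metrizable if and only if it is
$G_\delta$.

\subsection{Continuous images in the Hilbert cube}

The next lemma is the only place where separability plays a role. Spaces whose
separable metrizable continuous images are all $\sigma$-compact were studied in
\cite{arhangelskii}, and we claim no novelty for the lemma. A similar
cardinality dichotomy is used in \cite{ishiki-uda}.

\begin{lemma}\label{lem:image}
If a metrizable space $X$ is not $\sigma$-compact, then there is a continuous
map $\varphi\colon X\to Q$ such that $\varphi(X)$ is not $\sigma$-compact.
\end{lemma}

\begin{proof}
If $X$ is separable, take a topological embedding into $Q$.

Otherwise, fix a compatible metric $\rho\leq1$. For some $\epsilon>0$ there is
an uncountable $\epsilon$-separated set $A\subseteq X$, and $A$ is closed and
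discrete. There is a map $\psi\colon A\to[0,1]$ whose image is not
$\sigma$-compact. Indeed, if $\abs{A}\geq\mathfrak c$, map $A$ onto the
irrationals of $[0,1]$. If $\abs{A}<\mathfrak c$, take any injection; its image
is uncountable and has only countable compact subsets, because an uncountable
compact subset of $[0,1]$ has cardinality $\mathfrak c$.

Extend $\psi$ to a continuous map $X\to[0,1]$ by Tietze's theorem, and put
\[
 \varphi(x)=(\rho(x,A),\psi(x),0,0,\ldots).
\]
The points of $\varphi(X)$ with first coordinate $0$ form a closed subspace
homeomorphic to $\psi(A)$. So $\varphi(X)$ is not $\sigma$-compact.
\end{proof}

\section{A family of pseudometrics indexed by functions}\label{sec:family}

On a noncompact space, we attach to each bounded continuous function a
pseudometric that is compatible exactly when the function has no zero.

\begin{proposition}\label{prop:family}
Let $X$ be metrizable, and let $\{a_m\}_{m\in\Nat}$ be a sequence in $X$ with no
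convergent subsequence. There is a continuous map $f\mapsto d_f$ from $C_b(X)$
to $\CPM(X)$, with every $d_f$ bounded, that has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},ref=\textup{(P\arabic*)}]
\item\label{p:nozero} If $f$ has no zero, then $d_f\in\Met(X)$.
\item\label{p:zero} If $f(x)=0$, then $d_f(a_m,x)\to0$, and therefore
$d_f\notin\Met(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a compatible metric $\rho\leq1$ and put
\[
 g(x)=\inf_{m\in\Nat}\bigl(\rho(x,a_m)+2^{-m}\bigr),
 \qquad
 j(x)=1-\rho(x,\cdot)\in C_b(X).
\]
The function $g$ is $1$-Lipschitz, $g\leq2$, and $g(a_m)\leq2^{-m}$. It is
positive, since $g(x)=0$ would give a subsequence of $\{a_m\}$ converging to
$x$. The map $j$ is a form of the Kuratowski embedding: it satisfies
$\norm{j(x)}=1$ and $\norm{j(x)-j(y)}=\rho(x,y)$. For $f\in C_b(X)$, define
\begin{equation}\label{eq:family}
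 v_f(x)=g(x)\,\abs{f(x)}\,j(x),
 \qquad
 d_f(x,y)=\norm{v_f(x)-v_f(y)}.
\end{equation}
The map $v_f\colon X\to C_b(X)$ is bounded and continuous, so $d_f$ is a bounded
continuous pseudometric. Since $\norm{v_f(x)-v_h(x)}\leq2\norm{f-h}$ for every
$x$, we have $\DX(d_f,d_h)\leq4\norm{f-h}$.

If $f$ has no zero, then $j(x)=v_f(x)/\norm{v_f(x)}$ for every $x$. Thus
$d_f(x_n,x)\to0$ implies $j(x_n)\to j(x)$, that is, $x_n\to x$ in $X$. Together
with the continuity of $d_f$, this proves \ref{p:nozero}.

If $f(x)=0$, then $d_f(a_m,x)=\norm{v_f(a_m)}\leq2^{-m}\norm{f}\to0$. As
$\{a_m\}$ does not converge in $X$, this proves \ref{p:zero}.
\end{proof}

\section{Functions without zeros in a given set}\label{sec:zeros}

For an arbitrary subset $S$ of $Q$, put
\[
 N(S)=\{u\in C(Q)\mid u(y)\neq0\text{ for every }y\in S\}.
\]
The following proposition is a function space form of the theorem of Christensen
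and Saint Raymond \cite{christensen,saint-raymond}.

\begin{proposition}\label{prop:zeros}
If $N(S)$ is Borel in $C(Q)$, then $S$ is $\sigma$-compact.
\end{proposition}

\begin{proof}
Fix a compatible metric on $Q$ and put $Z=Q\setminus S$. The set $N(S)$ contains
the constant $1$, so Theorem~\ref{thm:analytic} gives a continuous surjection
$\alpha\mapsto u_\alpha$ from $\Baire$ onto $N(S)$.

Say that $s\in\Seq$ \emph{catches} a set $K\subseteq Q$ if $u_\alpha$ vanishes
on $K$ for some $\alpha\in[s]$. Let $G_s$ be the union of all open sets
$W\subseteq Q$ such that $s$ catches every compact subset of $W\cap Z$. If
$K\subseteq Z$ is compact and nonempty, then the distance function to $K$
belongs to $N(S)$. Hence the empty sequence catches every compact subset of $Z$,
and $G_\emptyset=Q$. We claim that
\begin{equation}\label{eq:decomposition}
 S=(Q\setminus\cl Z)\cup\bigcup_{s\in\Seq}D_s,
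 \qquad\text{where}\quad
 D_s=G_s\setminus\bigcup_{n\in\Nat}G_{s\cat n}.
\end{equation}
This suffices: each of the countably many sets on the right is the intersection
of an open and a closed subset of $Q$, and so is $\sigma$-compact.

We first show that the right side is contained in $S$. This is clear for
$Q\setminus\cl Z$. Suppose that $z\in D_s\cap Z$, and let $W$ be an open set
witnessing $z\in G_s$. For each $n$, since $z\notin G_{s\cat n}$, there is a
compact set $K_n\subseteq W\cap Z$ that lies in the open $2^{-n}$-ball about $z$
and is not caught by $s\cat n$. Every neighborhood of $z$ contains all but
finitely many $K_n$, so
\[
 K=\{z\}\cup\bigcup_{n\in\Nat}K_n
\]
is a compact subset of $W\cap Z$. Hence $u_\alpha$ vanishes on $K$ for some
$\alpha\in[s]$. For $n=\alpha(\abs{s})$ we have $\alpha\in[s\cat n]$, so
$s\cat n$ catches $K_n$. This is a contradiction.

Conversely, let $y$ lie outside the right side, so that $y\in\cl Z$ and $y$
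belongs to no $D_s$. Starting from $y\in G_\emptyset$, we recursively find
$\alpha\in\Baire$ with $y\in G_{\alpha\restr k}$ for all $k$. For each $k$, an
open set witnessing $y\in G_{\alpha\restr k}$ contains a point $z_k\in Z$ within
$2^{-k}$ of $y$. Then $\alpha\restr k$ catches $\{z_k\}$, that is,
$u_{\alpha_k}(z_k)=0$ for some $\alpha_k\in[\alpha\restr k]$. Since
$\alpha_k\to\alpha$, the functions $u_{\alpha_k}$ converge uniformly to
$u_\alpha$. Since also $z_k\to y$, we obtain $u_\alpha(y)=0$. But
$u_\alpha\in N(S)$, so $y\notin S$. This proves \eqref{eq:decomposition}.
\end{proof}

\section{The characterization theorem}\label{sec:main}

We now combine the preceding results. The implication \ref{m:sigma}
$\Rightarrow$ \ref{m:complete} goes back to
\cite[Proposition~3]{koshino-topologies}; we include a proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{m:borel} $\Rightarrow$ \ref{m:sigma}.
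Suppose that $X$ is not $\sigma$-compact, and take $\varphi\colon X\to Q$ from
Lemma~\ref{lem:image}. Since $X$ is not compact, Proposition~\ref{prop:family}
applies. The map
\[
 F\colon C(Q)\to\CPM(X),\qquad F(u)=d_{u\circ\varphi},
\]
is continuous, and \ref{p:nozero} and \ref{p:zero} give
\begin{equation}\label{eq:reduction}
 F^{-1}(\Met(X))=N(\varphi(X)).
\end{equation}
This set is not Borel, by Proposition~\ref{prop:zeros}. Hence $\Met(X)$ is not
Borel.

\ref{m:sigma} $\Rightarrow$ \ref{m:complete}.
Write $X=\bigcup_nX_n$ with each $X_n$ compact, and fix $\rho\in\Met(X)$. Let
$U_{n,m}$ be the set of all $d\in\CPM(X)$ for which there is $\epsilon>0$ such
that
\[
 d(x,y)\geq\epsilon
 \quad\text{whenever $x\in X_n$, $y\in X$, and $\rho(x,y)\geq2^{-m}$}.
\]
Each $U_{n,m}$ is open in $\CPM(X)$. If $d$ lies in every $U_{n,m}$, then each
$\rho$-ball contains a $d$-ball with the same center, so the continuous
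pseudometric $d$ is a compatible metric. Conversely, suppose that
$d\in\Met(X)\setminus U_{n,m}$. There are $x_k\in X_n$ and $y_k\in X$ with
$\rho(x_k,y_k)\geq2^{-m}$ and $d(x_k,y_k)\to0$. Along a subsequence, $x_k$
converges to some $x$. Then $y_k$ converges to $x$ along the same subsequence,
because $d$ is compatible. This contradicts $\rho(x_k,y_k)\geq2^{-m}$. Thus
$\Met(X)=\bigcap_{n,m}U_{n,m}$ is $G_\delta$ in the completely metrizable space
$\CPM(X)$, and Theorem~\ref{thm:gdelta} applies.

\ref{m:complete} $\Rightarrow$ \ref{m:borel}.
By Theorem~\ref{thm:gdelta}, $\Met(X)$ is $G_\delta$ in $\CPM(X)$.
\end{proof}

\begin{remark}
The argument gives more than non-Borelness. The proof of
Proposition~\ref{prop:zeros} uses only that $N(S)$ is a continuous image of
$\Baire$. This holds whenever $N(S)$ results from the Souslin operation applied
to closed sets \cite[Theorem~25.7]{kechris}, and that operation commutes with
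inverse images. So, by \eqref{eq:reduction}, if $X$ is not $\sigma$-compact,
then $\Met(X)$ cannot even be obtained by the Souslin operation from closed
subsets of $\CPM(X)$.
\end{remark}

\section{Components of the space of metrics}\label{sec:components}

To move the family to a finite distance from a given metric $d$, we add to it
the pseudometric obtained from $d$ by collapsing a ball. This device is taken
from \cite[Section~5]{ishiki-borel}.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The set $\comp{d}$ is clopen in $\Met(X)$, and each $e\in\comp{d}$ is joined to
$d$ by the path $t\mapsto(1-t)d+te$ in $\comp{d}$. This proves the first
assertion. It also shows that \ref{c:sigma} $\Rightarrow$ \ref{c:complete}
follows from Theorem~\ref{thm:main}. Theorem~\ref{thm:gdelta} gives
\ref{c:complete} $\Rightarrow$ \ref{c:borel}.

Suppose that $X$ is not $\sigma$-compact. Then some closed $d$-ball $B$ is not
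$\sigma$-compact. Apply Proposition~\ref{prop:family} to $X$ and a sequence
$\{a_m\}$ in $B$ with no convergent subsequence. By Lemma~\ref{lem:image} for
$B$ and Tietze's theorem in each coordinate, there is a continuous
$\varphi\colon X\to Q$ such that $\varphi(B)$ is not $\sigma$-compact. Put
\[
 \delta(x)=d(x,B),\qquad r(x,y)=\min\{d(x,y),\delta(x)+\delta(y)\}.
\]
Since $\delta$ is nonnegative and $1$-Lipschitz for $d$, the function $r$ is a
continuous pseudometric. It vanishes on $B^2$, and $r\leq d\leq r+\diam_dB$. For
$u\in C(Q)$, define
\[
 f_u=\min\{\delta,1\}+\abs{u\circ\varphi},\qquad H(u)=r+d_{f_u}.
\]
Then $H\colon C(Q)\to\CPM(X)$ is continuous, and $\DX(H(u),d)<\infty$ because
$d_{f_u}$ is bounded.

If $u\in N(\varphi(B))$, then $f_u$ has no zero. The continuous pseudometric
$H(u)$ then dominates the compatible metric $d_{f_u}$, so it is compatible.
Otherwise $f_u(x)=0$ for some $x\in B$. Then
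$H(u)(a_m,x)=d_{f_u}(a_m,x)\to0$, so $H(u)$ is not compatible. Therefore
$H^{-1}(\comp{d})=N(\varphi(B))$, which is not Borel by
Proposition~\ref{prop:zeros}. This proves \ref{c:borel} $\Rightarrow$
\ref{c:sigma}.
\end{proof}

\end{document}
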